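# Large N Conformal Gauge Theories from Non-Supersymmetric Orientifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which non-supersymmetric orientifolds of $\mathcal N=4$ super Yang–Mills theory remain conformal at large N when double-trace couplings are included. For any finite orbifold group $\Gamma\subset SU(4)$, abelian or not, we derive a necessary and sufficient condition for a real one-loop fixed point. Leaving aside groups that contain one borderline element, exactly nine non-supersymmetric groups admit a solution. For all nine the fixed line persists to every order of planar perturbation theory. Of the type 0B orientifolds proposed by Blumenhagen, Font and Lüst, precisely two are conformal: the non-tachyonic model in flat space and its chiral $\mathbb Z_3$ orbifold.

## 1. Introduction

D3-branes on a singularity $\mathbb R^6/\Gamma$ give gauge theories whose single-trace $\beta$ functions vanish at large N, even if $\Gamma$ breaks all supersymmetry [1,2]. The self-dual D3-branes of type 0B string theory belong to this class [3]. Blumenhagen, Font and Lüst [4] constructed many further type 0B models, including two families of orientifolds called $\omega$ and $\omega'$, and proposed them as large N conformal theories.

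However, the vanishing of single-trace $\beta$ functions is not sufficient, because double-trace couplings also run at leading order in N [5,6]. Dymarsky, Klebanov and Roiban [7] showed that a twisted sector has no real one-loop fixed point precisely when it contains a tachyon in flat space. They concluded that no non-supersymmetric orbifold has a fixed line through the free theory. The all-order form of these $\beta$ functions was found in [8].

Orientifolds can escape this conclusion, since they can remove tachyons [9]. Tachyon-free type 0B orientifolds are known on a few toroidal orbifolds [10–12], and gauge theories on their D3-branes were studied in [13]. To our knowledge the double-trace problem has been solved only for the flat $\omega'$ model. There Liendo [14] showed that the double-trace diagrams are those of the $\mathcal N=4$ theory.

In this paper we treat all orientifolds of orbifolds without discrete torsion. By a fixed line we mean a line of real zeros of all planar $\beta$ functions which passes through the free theory, with the single-trace couplings given by the projection. We first derive a necessary and sufficient condition for such a line at one loop. The element

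$$g_4={\rm diag}(i,-i,-1,-1)$$

turns out to be borderline. Our main result is that a non-supersymmetric group with no element conjugate to $g_4$ admits an orientifold with a fixed line if and only if, up to conjugation,

$$\Gamma=\langle i\cdot{\bf 1}\rangle\cong\mathbb Z_4\qquad\text{or}\qquad \Gamma=H\times\{\pm1\},$$

$$H=1,\ \ \mathbb Z_2,\ \ \mathbb Z_3,\ \ \mathbb Z_4,\ \ \mathbb Z_2\times\mathbb Z_2,\ \ S_3,\ \ A_4,\ \ \Delta(27). \tag{1.1}$$

Here $H\subset SU(3)$. The group $\mathbb Z_3$ is its centre, $\mathbb Z_4$ is generated by ${\rm diag}(i,i,-1)$, and $\mathbb Z_2$, $\mathbb Z_2\times\mathbb Z_2$, $S_3$, $A_4$ lie in $SO(3)$. In every case the line exists to all orders in the 't Hooft coupling. Five of the nine theories have double-trace couplings in twisted sectors that preserve no supercharge, so their fixed points cannot be obtained by inheritance.

## 2. Double-trace couplings in orientifold gauge theories

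### 2.1. The orientifold projection

Let $\Gamma\subset SU(4)$ be finite. It acts on the fermions through $\mathbb C^4$ and on the scalars through $\mathbb R^6$, and it is supersymmetric if it fixes a non-zero vector of $\mathbb C^4$. The element $-1$ is the space-time fermion number, so type 0B models are those with $-1\in\Gamma$.

Let $\gamma_g$ be N copies of the regular representation, and write $X(v)=v_IX^I$ for $v\in\mathbb C^6$. We impose

$$\gamma_gX(v)\gamma_g^{-1}=X(gv),\qquad -U\,X(v)^T\,U^{-1}=X(hv), \tag{2.1}$$

and likewise for the other fields. Here $U$ is unitary, and $h\in SU(4)$ normalises $\Gamma$ with $h^2\in\Gamma$. The projections generate a group $G$ of order $2|\Gamma|$ provided that $UU^*\propto\gamma_{h^2}$ and

$$U\gamma_g^*U^{-1}=\chi(g)\,\gamma_{hgh^{-1}}. \tag{2.2}$$

The phase $\chi$ is a character of $\Gamma$, and applying (2.2) twice gives $\chi(hgh^{-1})=\chi(g)$. If $h^2=1$, every such character is realised by $U|b\rangle=\chi(b)|hbh^{-1}\rangle$ on the regular representation.

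We call the elements of $\Gamma\subset G$ even. The others are odd, and we label them by $k\in h\Gamma$. The orientifolds of [4] have $h=1$. For $\omega$ one has $\chi(-1)=1$, whereas $\omega'$ exchanges the two kinds of D3-branes and has $\chi(-1)=-1$.

As in [7] we remove the gauge singlets, so that ${\rm Tr}(\gamma_g\Phi)=0$ for every field $\Phi$. Gauge anomalies cancel at order N. Any remainder is cancelled by $O(1)$ shifts of the ranks or by $O(1)$ fundamental Weyl fermions without Yukawa couplings, neither of which affects the planar limit. We set dimensionful couplings to zero and use a mass-independent scheme respecting $SU(4)$ and charge conjugation.

The marginal multi-trace operators are then products of two operators

$$O_g(T)=T_{IJ}\,{\rm Tr}(\gamma_gX^IX^J).$$

Cyclicity gives $O_g(v\otimes w)=O_g(w\otimes gv)$. We therefore take $T$ in the subspace $V_g\subset\mathbb C^6\otimes\mathbb C^6$ fixed by $v\otimes w\mapsto w\otimes gv$. Conjugating or transposing inside the trace gives the identifications

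$$\begin{aligned}
k\text{ even}:&\quad (g,T)\sim\big(kgk^{-1},\ (k\otimes k)T\big),\\
k\text{ odd}:&\quad (g,T)\sim\big(kg^{-1}k^{-1},\ \bar\chi(g)\,(k\otimes k)T^t\big).
\end{aligned}\tag{2.3}$$

Thus the independent operators form $V=(\bigoplus_gV_g)^G$. A tensor $T\in V_g$ *survives* if it is invariant under the stabiliser $G_g$ of the sector $g$. We say that $k$ *reverses* $g$ if $kg^{-1}k^{-1}=g$.

### 2.2. The large N limit

We adapt the counting of [2,15]. Each propagator contains the projector $|G|^{-1}\sum_kk$, and an odd label twists the ribbon. The vertices and external fields are invariant, so the labels on a spanning tree can be set to one. A face without external legs contributes only if its holonomy is trivial. Crosscaps and handles are suppressed.

Hence single-trace counterterms come from discs with trivial labels. Double-trace counterterms come from annuli, on which one label $g\in\Gamma$ remains as the holonomy around the hole. The amplitude of such an annulus depends on $g\in SU(4)$ and on the 't Hooft coupling $\lambda$, but not on the rest of $G$.

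A double-trace vertex contributes at leading order only if splitting it disconnects the graph [8]. The subtraction of a singlet from a propagator is such a vertex with two legs, so it drops out of one-particle irreducible graphs. Since massless tadpoles vanish, quartic double-trace vertices enter the renormalisation only by joining annuli into chains. This has two consequences.

a.) The single-trace $\beta$ functions are those of the $\mathcal N=4$ theory, so $\lambda$ is a free parameter. We use $a=\lambda/4\pi^2$, normalised so that the Konishi operator has one-loop anomalous dimension $3a$.

b.) The double-trace couplings form a hermitian matrix $aF$ on $V$, real in a basis of hermitian operators. If $F=\bigoplus F_g$, the sectors decouple to all orders. The $\beta$ function of $F_g$ is a universal function of $g$, $a$ and $F_g$, covariant under $SU(4)$ and charge conjugation. The projection merely restricts it to the surviving tensors.

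At one loop the $\beta$ function and the matrix of dimensions take the form [6–8]

$$\beta_F=a\left[(F+B)^2-M\right],\qquad \Delta=2+a(F+B), \tag{2.4}$$

with hermitian $B=\bigoplus B_g$ and $M=\bigoplus M_g$. The square of a hermitian matrix is non-negative. A real zero therefore exists if and only if

$$M\ge0\quad\text{on }V, \tag{2.5}$$

and one may then take $F=-B\pm\sqrt M$. Couplings between different sectors do not change this condition.

### 2.3. The twisted sectors

Write $g={\rm diag}(e^{i\theta_1},\dots,e^{i\theta_4})$ with $\sum\theta_b=0$, and put

$$\varphi_1=\theta_2+\theta_3,\quad\varphi_2=\theta_1+\theta_3,\quad\varphi_3=\theta_1+\theta_2,\qquad c_i=\cos(\varphi_i/2).$$

Let $e_i,\bar e_i$ be the weight basis of $\mathbb C^6$, with $ge_i=e^{i\varphi_i}e_i$. The space $V_g$ is spanned by

- the three neutral tensors $t_i=e^{-i\varphi_i/2}e_i\otimes\bar e_i+e^{i\varphi_i/2}\bar e_i\otimes e_i$;
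- one tensor for each root of $SU(4)$ on which $g$ is trivial;
- the tensors $e_i\otimes e_i$ and $\bar e_i\otimes\bar e_i$, whenever $ge_i=e_i$.

The neutral block was computed in [7], eqs. (47)–(51). In our notation $B_{ij}=2(1-c_i^2)\delta_{ij}+c_ic_j$, and for $\{i,j,l\}=\{1,2,3\}$

$$M_{ii}=3+4c_1c_2c_3-c_i^2-\sum_nc_n^2,\qquad M_{ij}=c_ic_j+2c_l. \tag{2.6}$$

We introduce

$$S(g)=\det{}_{\mathbb C^4}(1-g),\qquad E=\begin{pmatrix}1&c_3&c_2\\c_3&1&c_1\\c_2&c_1&1\end{pmatrix}.$$

Using ${\rm tr}_6\,g=4\sum c_n^2-6$ and ${\rm Re\,tr}_4\,g=4c_1c_2c_3$ one finds

$$S=2+{\rm tr}_6\,g-2\,{\rm Re\,tr}_4\,g=-4\det E.$$

Multiplying out $E^2$ now shows that (2.6) is

$$M=E^2-\tfrac12S(g). \tag{2.7}$$

This extends the factorisation noticed in [7] for supersymmetric $g$. Another ordering or choice of the $\theta_b$ permutes the $\varphi_i$, changes their signs, or shifts pairs of them by $2\pi$. None of these changes $E$ as an operator on the neutral tensors.

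The rest of $M_g$ follows easily. A root tensor lies in a triplet of an $SU(2)$ commuting with $g$. The middle member of this triplet is neutral, so no new eigenvalue arises.

On $e_i\otimes e_i$, that is on ${\rm Tr}(\gamma_gZ^2)$, the one-loop dilatation operator gives $B=0$. In a diagonal background $Z$, all physical fields with the same colour indices have equal mass. The induced coupling is therefore proportional to the supertrace of $g$ over these fields, which is $S(g)$. We fix the constant at $g=-1$, where $S=16$ and $V_{-1}={\bf 1}+{\bf 20'}$. There (2.7) gives

$$M_{-1}=-7\ \text{ on }{\bf 1},\qquad M_{-1}=-4\ \text{ on }{\bf 20'}. \tag{2.8}$$

Hence $M_g=-S(g)/4$ on $e_i\otimes e_i$ and on its conjugate.

We will need three properties of these sectors.

**i.)** *If $S(g)\le0$ then $M_g\ge0$, and if $S(g)<0$ then $M_g>0$.* This is immediate from the formulae above.

**ii.)** If $S(g)>0$ we call $g$ *tachyonic*. This is the unstable region of [7]. *In this case $M_g$ has an eigenvector $T_g$ with negative eigenvalue which is fixed by the whole centraliser of $g$ in $SU(4)$. Moreover $(k\otimes k)T_g^t=T_g$ for every $k\in SU(4)$ reversing $g$.*

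Indeed, $\det E<0$ while the $2\times2$ principal submatrices of $E$ are non-negative. The eigenvalues of $E$ are therefore $-\mu<0<\mu_2,\mu_3$. Since ${\rm tr}\,E=3$ and the sum of the principal $2\times 2$ minors is non-negative, $\mu_2\mu_3\ge\mu(3+\mu)$. Let $T_g$ be the eigenvector belonging to $-\mu$. On it $M=\mu^2-2\mu\mu_2\mu_3<0$.

The centraliser is generated by the maximal torus and the $SU(2)$ subgroups rotating two equal eigenvalues. For one such subgroup choose $\theta_1=\theta_2$, so that its Weyl reflection exchanges $t_1$ and $t_2$. As $\mathbb C^6\otimes\mathbb C^6$ contains only spins up to one, the neutral tensors orthogonal to $t_1-t_2$ are singlets. But $t_1-t_2$ is an eigenvector of $E$ with eigenvalue $1-c_3\ge0$, so $T_g$ is orthogonal to it.

Finally, if $g$ can be reversed we may take $\theta_2=-\theta_1$ and $\theta_4=-\theta_3$. Then $J={\rm diag}(i\sigma_2,i\sigma_2)$ reverses $g$, and $(J\otimes J)t_i^t=t_i$ for all $i$. Any other reversing element is an element of the centraliser times $J$. This proves ii.).

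**iii.)** Consider the tachyonic element

$$g={\rm diag}(e^{i\delta},e^{-i\delta},-1,-1),\qquad0<\delta<\pi, \tag{2.9}$$

and let $P$ be its eigenspace with eigenvalue $-1$. Here $c=(\sigma,-\sigma,1)$ with $\sigma=\sin(\delta/2)$, and $S=16\sigma^2$. The space $V_g$ consists of two neutral singlets, the negative modes $e_3\otimes e_3$ and $\bar e_3\otimes\bar e_3$, and a triplet of $SU(P)$. The neutral member of the triplet is $t_1+t_2$, on which $E=2$. Thus

$$M_g=4\cos\delta\qquad\text{on the triplet.} \tag{2.10}$$

Suppose now that $\chi(g)=-1$ and that $G_g$ contains an odd element. Since $J$ combined with transposition fixes every $t_i$, the two singlets are removed.

Identify the triplet with the traceless endomorphisms of $P$. Even elements act on it by conjugation. By Schur's lemma, odd elements act by conjugation times a common sign. Conjugation by $J$ changes the sign of the neutral member, and so does the odd action (2.3) of $J$. The common sign is therefore $+1$, and *all of $G_g$ acts on the triplet by conjugation on $P$.*

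Lastly, $\bar e_3$ spans $\Lambda^2P$. The two charged negative modes survive if and only if

$$(\det{}_Pk)^2=\begin{cases}+1&\text{for all even }k\in G_g,\\-1&\text{for all odd }k\in G_g.\end{cases} \tag{2.11}$$

## 3. One-loop fixed points

The function $S$ is the alternating sum of the characters of $\Lambda^p\mathbb C^4$. Its average over a finite group $K\subset SU(4)$ is therefore

$$\langle S\rangle_K=2-2n_4+n_6, \tag{3.1}$$

where $n_4$ and $n_6$ count the invariants in the $\bf 4$ and the $\bf 6$. Every non-supersymmetric group thus contains a tachyonic element. Together with ii.) this reproduces the result of [7] for orbifolds. We now assume that an orientifold with non-supersymmetric $\Gamma$ satisfies (2.5).

### 3.1. A supersymmetric subgroup

Let $g$ be tachyonic. The mode $T_g$ is fixed by the even elements of $G_g$ and multiplied by $\bar\chi(g)$ by the odd ones. Since it must not survive, some odd element reverses $g$, and $\chi(g)\ne1$. The $h$-invariance of $\chi$ then gives $\chi(g)=\chi(g^{-1})$. Hence

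$$\chi(g)=-1\quad\text{and $g$ is reversed by an odd element.} \tag{3.2}$$

Write the order of $\chi$ as $2^mr$ with $r$ odd, and put $\chi'=\chi^r$ and $\Gamma_0=\ker\chi'$. Tachyonic elements have $\chi'=-1$. By (3.1), $\Gamma_0$ therefore fixes a non-zero subspace $W\subset\mathbb C^4$, of dimension $d=1$, $2$ or $4$. Both $\Gamma$ and $h$ preserve $W$, and $\Gamma$ acts on it through $\Gamma/\Gamma_0=\mathbb Z_{2^m}$.

A tachyonic element squares to one on $W$ and has no eigenvalue $1$. So the involution of $\mathbb Z_{2^m}$ acts on $W$ as $-1$. Since tachyonic elements can also be reversed, *each of them is either $-1$ or of the form (2.9).*

We claim that $m\le2$ and that $\Gamma$ acts on $W$ by scalars. For $m=1$ this is clear, so let $m\ge2$.

If $d=4$, then $\Gamma$ is cyclic and $-1$ is a power of each non-trivial element. All elements other than $\pm1$ then have $S\neq0$, and hence $S<0$. Equation (3.1) gives $2|\Gamma|<S(-1)=16$, so $|\Gamma|=4$. The generator ${\rm diag}(i,i,-i,-i)$ is excluded because it has $S=4$. This leaves $\Gamma=\langle i\cdot{\bf 1}\rangle$.

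If $d=1$ or $2$, the $\Gamma_0$-invariants in $\Lambda^*W^\perp$ lie in the bottom and top degrees only. Averaging over a coset gives

$$\langle S\rangle_{s\Gamma_0}=\det{}_W(1-s)\,\big(1+(-1)^d\det{}_Ws^{-1}\big). \tag{3.3}$$

This must be non-positive unless $\chi'(s)=-1$. Take $\chi'(s)=\pm i$, so that $s$ has eigenvalues $\pm i$ on $W$. For $d=1$ the average is $2$. For $d=2$ with eigenvalues $(i,-i)$ it is $4$. Thus $d=2$ and $s$ is a scalar on $W$.

If $m\ge3$, an element of order eight in $\Gamma/\Gamma_0$ consequently has eigenvalues $(\zeta,\pm\zeta)$ on $W$. Passing to an odd power we may take $\zeta=e^{3\pi i/4}$. Then (3.3) equals $2+2\sqrt2$ or $2$, which is again excluded. This proves the claim.

### 3.2. The allowed tachyonic elements

Since $\Gamma$ acts on $W$ by scalars, an eigenvector $w\in W$ of $h$ spans a line preserved by all of $G$. Let $g\in\Gamma$ be of the form (2.9). Then $w\in P$, and by iii.) the traceless part of the projector onto $w$ is a surviving member of the triplet. Hence (2.10) requires $\cos\delta\ge0$.

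The same applies to $g^n$ for every $n$ prime to $2|\Gamma|$. All Galois conjugates of the algebraic integer $2\cos\delta-1$ therefore lie in $[-1,1)$. Their product is an integer, so this number is $0$ or $-1$. We are left with $\delta=\pi/2$, which is $g_4$, and with $\delta=\pi/3$, which is

$$g_6={\rm diag}(e^{i\pi/3},e^{-i\pi/3},-1,-1).$$

We can now state the criterion. *An orientifold has a real one-loop fixed point if and only if every $g\in\Gamma$ with $\det(1-g)>0$ satisfies the following three conditions.*

**(A)** *$g$ is conjugate in $SU(4)$ to $-1$, $g_4$ or $g_6$.*

**(B)** *$\chi(g)=-1$, and some $k\in h\Gamma$ reverses $g$.*

**(C)** *If $g=-1$, then $h$ fixes every $\Gamma$-invariant quadratic form on $\mathbb R^6$. If $g\ne-1$, then (2.11) fails.*

We have shown that (A) and (B) are necessary. Odd elements act on $V_{-1}$ as $-k\otimes k$. Given (B), condition (C) therefore says precisely that the negative modes (2.8) and the charged negative modes of iii.) are removed, so it is necessary as well.

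Conversely, under these conditions only triplet components survive in the tachyonic sectors. They have $M=0$ for $g_4$ and $M=2$ for $g_6$. All other sectors have $M\ge0$ by i.), which gives (2.5).

## 4. Fixed lines to all orders

Assume (A)–(C), and assume that $\Gamma$ has no element conjugate to $g_4$. By section 2.2 it suffices to solve $\beta_{F_g}=0$ in each sector. Nothing survives for $g=-1$, so two cases remain.

a.) $S(g)=0$. Here $M_g$ has a zero mode, and we use supersymmetry to control the higher orders. The element $g$ fixes a spinor, which may depend on $g$. The orbifold by $\langle g\rangle$ alone, with special unitary gauge factors, is therefore a supersymmetric quiver theory. Its gauge and Yukawa couplings have vanishing planar $\beta$ functions [1,2], and supersymmetry determines the quartic couplings in terms of them. Its double-trace coupling, given at lowest order in section 3 of [7], is thus an all-order zero $F_g(a)$ on the whole of $V_g$.

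This quiver theory is determined by $g$ without further choices. It is invariant under the centraliser of $g$, which acts as R-symmetry and flavour symmetry. The family $F_g(a)$ is consequently covariant under conjugation and charge conjugation, and commutes with (2.3). By the universality of the annulus amplitudes, its restriction to the surviving tensors is a zero of the orientifold $\beta$ function.

b.) $S(g)<0$, or $g$ is conjugate to $g_6$. Now $M$ is strictly positive on the surviving tensors. The loop expansion reads

$$a^{-1}\beta_F=(F+B)^2-M+\sum_{l\ge1}a^lQ_l(F),$$

with polynomials $Q_l$. Insert $F=-B+\sqrt M+\sum_{l\geq 1}a^lF^{(l)}$. At order $a^l$ one obtains

$$\sqrt M\,F^{(l)}+F^{(l)}\sqrt M=R^{(l)}, \tag{4.1}$$

where $R^{(l)}$ is real, symmetric and determined by the lower orders. In an eigenbasis of $M$ the unique solution is

$$F^{(l)}_{pq}=\frac{R^{(l)}_{pq}}{\sqrt{M_p}+\sqrt{M_q}}.$$

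The same works with $-\sqrt M$.

Thus, *in the absence of $g_4$, conditions (A)–(C) are necessary and sufficient for a fixed line to all orders in planar perturbation theory.*

The argument does not cover $g_4$, whose triplet has $M=0$ in a sector without supersymmetry. This case does occur. The choice $\Gamma=\langle g_4\rangle$, $h={\rm diag}(\sigma_1,\sigma_3)$, $\chi(g_4)=-1$ satisfies (A)–(C), and we have not decided whether its fixed point survives higher loops.

## 5. Classification of the orbifold groups

Let $\Gamma$ be non-supersymmetric, with no element conjugate to $g_4$, and assume (A)–(C). There is a tachyonic element, and $g_6^3=-1$. Hence $-1\in\Gamma$ and $\chi(-1)=-1$. So the model is necessarily a type 0B orientifold exchanging the two kinds of D3-branes.

Suppose that $u\in\Gamma$ has eigenvalues $(x,\bar x,1,1)$. Then $-u$ is tachyonic unless $x=-1$, and (A) gives

$$u\ \text{has order }1,\ 2\text{ or }3. \tag{5.1}$$

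### 5.1. The case $m=2$

For $d=4$ we found $\Gamma=\langle i\cdot{\bf 1}\rangle$. For $d=2$ take $s$ with $\chi'(s)=i$. The average (3.3) vanishes and the coset contains no tachyonic element, so $S(s)=0$. The eigenvalues of $s$ are therefore $(1,-1,i,i)$ or their conjugates.

Now $-s^2$ is a central involution of $\Gamma_0\subset SU(2)$. By (5.1), $\Gamma_0$ cannot also contain an element of order three, so $\Gamma_0=\mathbb Z_2$. Hence $\Gamma=\langle s\rangle\times\{\pm1\}$, which is the case $H=\mathbb Z_4$ of (1.1).

### 5.2. The case $m=1$

Here $\Gamma=H\times\{\pm1\}$ with $H=\Gamma_0$. We regard $H$ as a subgroup of the $SU(3)$ fixing the vector $w$ of section 3.2, take traces in the $\bf 3$, and put $\rho=e^{2\pi i/3}$. For $u\in H$,

$$\tfrac12S(-u)=\det{}_3(1+u)=2+2\,{\rm Re\,tr}\,u\ \ge\ -1. \tag{5.2}$$

The inequality follows from $3+2\,{\rm Re\,tr}\,u=|1+x_1+\bar x_2|^2$, where $x_1,x_2$ are two eigenvalues of $u$. Equality holds only for $u=\rho^{\pm1}\bf 1$.

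If ${\rm tr}\,u$ is real, then $u$ has an eigenvalue $1$ in the $\bf 3$ and (5.1) applies. If it is not real, neither is any of its Galois conjugates ${\rm tr}\,u^n$. The corresponding elements $-u^n$ are then not tachyonic, by (A). All conjugates of the algebraic integer (5.2) thus lie in $[-1,0]$, and it equals $0$ or $-1$. Every element of $H$ is therefore of one of three kinds:

- it is central in $SU(3)$;
- it has order three and trace zero, so that $-u$ is conjugate to $g_6$;
- it has even order and ${\rm Re\,tr}\,u=-1$.

An abelian $H$ has no element of the second kind. To see this, diagonalise $H$ in coordinates $Z_i$ on $\mathbb R^6=\mathbb C^3$. Since $h$ preserves the line through $w$, it acts complex linearly. By (C) it fixes each $|Z_i|^2$, so it is diagonal. All of $G$ then commutes on $\mathbb R^6$, and an element acting with order three cannot be reversed. This would contradict (B).

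a.) Suppose $\rho{\bf 1}\in H$. If $u$ had even order, so would $\rho u$ and $\rho^2u$. Their three traces would sum to zero while each had real part $-1$, which is impossible. So all non-central elements are traceless of order three. The average of $|{\rm tr}\,u|^2$ is $27/|H|$ and must be an integer. Order nine is abelian and thus excluded. We are left with $H=\mathbb Z_3$ and with the irreducible group of order 27 and exponent three, which is $\Delta(27)$.

b.) Suppose $\rho{\bf 1}\notin H$ and $H\ne1$. Let $n_e$ be the number of elements of even order. The number of invariant vectors in $\mathbb C^3$ is

$$\langle{\rm Re\,tr}\,u\rangle_H=\frac{3-n_e}{|H|}.$$

If this is one, then $|H|\le3$, and the remark on abelian groups leaves $H=\mathbb Z_2$.

Otherwise $n_e=3$, so a Sylow 2-subgroup has order two or four. Averaging the trace over a Sylow 3-subgroup shows that its order divides three. No other primes occur, and hence $|H|=4$, $6$ or $12$. Order four gives $\mathbb Z_4$ and $\mathbb Z_2\times\mathbb Z_2$. Order six gives $S_3$, since $\mathbb Z_6$ is abelian. Order twelve with eight elements of order three gives $A_4$. The allowed traces fix the embeddings to be those stated after (1.1).

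This shows that no group outside (1.1) can occur. It remains to realise each of the nine.

## 6. Conformal gauge theories from orientifolds of Type 0B

For $\Gamma=H\times\{\pm1\}$ we take $\chi(\pm u)=\pm1$. All choices below have $h^2=1$, so the Chan–Paton matrices exist by section 2.1. Note first that every $\omega$ orientifold of [4] has $\chi(-1)=1$. It violates (B) and has no fixed line.

### 6.1. The $\mathcal N=4$ and $\mathcal N=2$ singularities

For $H=1$ and $H=\mathbb Z_2$ the only tachyonic element is $-1$, and $h=1$ satisfies (A)–(C). The first case is the model of [14]. The $\mathcal N=2$ series of [4], with $H=\mathbb Z_K$ for odd $K\ge3$, does not appear in (1.1). None of its members has a fixed line.

### 6.2. Abelian $\mathcal N=1$ singularities

For $H=\mathbb Z_3$, $\mathbb Z_4$ and $\mathbb Z_2\times\mathbb Z_2$, equation (5.2) shows that $-1$ is again the only tachyonic element. So $h=1$ gives a fixed line.

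The case $H=\mathbb Z_3$ is the chiral $SU(N-4)\times SU(N)\times SU(N)$ model of [4]. Its sectors $g=-{\rm diag}(\rho,\rho,\rho,1)^{\pm1}$ preserve no supercharge. They are exchanged by the orientifold, so one copy survives in full. Here $c=(\frac12,\frac12,\frac12)$ and $S=-2$, and $E$ has eigenvalues $2,\frac12,\frac12$. From (2.7), the $SU(3)$ singlet and octet have dimensions

$$\Delta_{\bf 1}=2\pm\sqrt5\,a+O(a^2),\qquad\Delta_{\bf 8}=2\pm\tfrac{\sqrt5}{2}\,a+O(a^2). \tag{6.1}$$

The upper signs belong to the infrared stable zeros.

### 6.3. Non-abelian $\mathcal N=1$ singularities

Now the elements $-u$, with $u$ traceless of order three, are tachyonic as well.

For $H=S_3$ take $h=1$. The half turns reverse $u$ and change the sign of its axis. They have $\det_Pk=-1$, so (2.11) fails as required.

For $A_4$ and $\Delta(27)$ take

$$h:(Z_1,Z_2,Z_3)\mapsto-(Z_1,Z_3,Z_2),$$

which inverts the cyclic permutation of the $Z_i$.

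In $A_4$ every element of order three is conjugate to this permutation or to its inverse. It is therefore reversed by an odd half turn, and (2.11) fails as before. The invariant quadratic forms are spanned by $\sum Z_i^2$, its conjugate and $\sum|Z_i|^2$, all of which are fixed by $h$.

In $\Delta(27)$ the element $h$ also inverts the second generator ${\rm diag}(1,\rho,\rho^2)$. It thus acts by inversion modulo the centre. The class of a non-central $u$ is $\{u,\rho u,\rho^2u\}$, so $u$ is reversed by an odd element. The even element $\rho\bf 1$ has $\det_P=\rho$ and violates (2.11). The only invariant quadratic form is $\sum|Z_i|^2$.

All three models therefore have fixed lines. Each $g_6$ sector keeps an operator with

$$\Delta=2\pm\sqrt2\,a+O(a^2). \tag{6.2}$$

### 6.4. The $\mathcal N=0$ singularities

The type IIB and type 0B orientifolds on the $\mathbb Z_5$ singularity of [4] are excluded by (1.1). The remaining group on the list is $\Gamma=\langle i\cdot\bf 1\rangle$, for which we take $h=1$ and $\chi(i)=i$. Since $S(\pm i)=-4$, conditions (A)–(C) hold.

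The theory has gauge group $SU(N)\times SU(N)$ and global symmetry $SU(4)$. With $A$ the antisymmetric tensor, its complex scalars and Weyl fermions are

$$6\,(N,\bar N)_B+4\left\{(\bar N,\bar N)+(A,1)+(1,A)\right\}_F.$$

Sixteen fundamental fermions of each factor cancel the anomalies. For $N=16$ this is the D3-brane matter of the compact model in [12].

The twisted operators ${\rm Tr}(\gamma_i[X^I,X^J])$ form a $\bf 15$, with $c=0$, $B=2$ and $M=3$. Thus

$$F=-2\pm\sqrt3+O(a),\qquad\Delta_{\bf 15}=2\pm\sqrt3\,a+O(a^2). \tag{6.3}$$

## 7. Summary

Conditions (A)–(C) decide the existence of a real one-loop fixed point for every orientifold of the form (2.1). Among non-supersymmetric groups without $g_4$ they can be met exactly for the nine groups (1.1), and the fixed lines then extend to all orders. This settles all orientifold models worked out in [4], since their groups contain no element of order four. Only the flat $\omega'$ model and its chiral $\mathbb Z_3$ orbifold are conformal at large N.

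These results hold at $N=\infty$ and as formal power series in $\lambda$. We have not addressed vacuum stability, strong coupling, or whether every allowed projection has a tadpole-free string realisation. For groups that contain $g_4$ and satisfy (A)–(C), one question remains open. It is the same for all of them: the sign of the first non-vanishing correction, if there is one, to the eigenvalue (2.10) at $\delta=\pi/2$.

## References

[1] S. Kachru and E. Silverstein, hep-th/9802183; A. Lawrence, N. Nekrasov and C. Vafa, hep-th/9803015.

[2] M. Bershadsky, Z. Kakushadze and C. Vafa, hep-th/9803076; M. Bershadsky and A. Johansen, hep-th/9803249.

[3] I.R. Klebanov and A.A. Tseytlin, hep-th/9901101; N. Nekrasov and S.L. Shatashvili, hep-th/9902110.

[4] R. Blumenhagen, A. Font and D. Lüst, *Non-Supersymmetric Gauge Theories from D-Branes in Type 0 String Theory*, Nucl. Phys. B560 (1999) 66, hep-th/9906101.

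[5] A.A. Tseytlin and K. Zarembo, hep-th/9902095; A. Adams and E. Silverstein, hep-th/0103220.

[6] A. Dymarsky, I.R. Klebanov and R. Roiban, *Perturbative Search for Fixed Lines in Large N Gauge Theories*, JHEP 0508 (2005) 011, hep-th/0505099.

[7] A. Dymarsky, I.R. Klebanov and R. Roiban, *Perturbative Gauge Theory and Closed String Tachyons*, JHEP 0511 (2005) 038, hep-th/0509132.

[8] E. Pomoni and L. Rastelli, *Large N Field Theory and AdS Tachyons*, JHEP 0904 (2009) 020, arXiv:0805.2261.

[9] A. Sagnotti, *Some Properties of Open String Theories*, hep-th/9509080.

[10] C. Angelantonj, hep-th/9810214; R. Blumenhagen, A. Font and D. Lüst, hep-th/9904069.

[11] K. Förger, *On Non-tachyonic $Z_N\times Z_M$ Orientifolds of Type 0B String Theory*, hep-th/9909010.

[12] R. Blumenhagen and A. Kumar, *A Note on Orientifolds and Dualities of Type 0B String Theory*, hep-th/9906234.

[13] C. Angelantonj and A. Armoni, *Non-Tachyonic Type 0B Orientifolds, Non-Supersymmetric Gauge Theories and Cosmological RG Flow*, Nucl. Phys. B578 (2000) 239, hep-th/9912257.

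[14] P. Liendo, *Orientifold Daughter of N=4 SYM and Double-Trace Running*, arXiv:1107.3125.

[15] Z. Kakushadze, *Gauge Theories from Orientifolds and Large N Limit*, Nucl. Phys. B529 (1998) 157, hep-th/9803214.
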